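\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{|#1|}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\musf}{\mu_{\mathrm{sf}}}
\newcommand{\bx}{\mathbin{\square}}

\begin{document}
\title[Pretty good state transfer in products of paths]{Pretty good state transfer between arbitrary vertices of cartesian products of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Sin classified the cartesian products of paths that have pretty good state transfer among all of their corners. We determine every pair of vertices with pretty good state transfer in every cartesian product of paths. As a consequence we find, for each $d$, the smallest order of a path product with pretty good state transfer among $2^d$ vertices. The classification extends to products of paths and cycles, and we also obtain it for the Laplacian walk.
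\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite simple graph with adjacency matrix $A$, and write $e_a$ for the characteristic vector of a vertex $a$. The continuous-time quantum walk on $X$ has transition matrices $U(\tau)=\exp(-\ii\tau A)$, $\tau\in\R$. There is {\it perfect state transfer} from $a$ to $b$ if $\abs{U(\tau)_{b,a}}=1$ for some $\tau$, and {\it pretty good state transfer} (PGST) if $\sup_\tau\abs{U(\tau)_{b,a}}=1$. Both are equivalence relations on the vertices. Classes of the first have at most two members \cite{K}, whereas the four corners of $P_2\bx P_3$ are PGST-equivalent \cite{PB}. Here $P_n$ is the path with vertices $1,\dots,n$, and a {\it corner} of a product of paths is a vertex all of whose coordinates are ends.

For a single path, Godsil, Kirkland, Severini and Smith \cite{GKSS} decided when the two ends are PGST-equivalent. Coutinho, Guo and van Bommel \cite{CGvB} found further examples among internal vertices, and van Bommel \cite{vB} settled the question for all pairs of vertices. Chan and Sin \cite{CS} considered the products
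\begin{equation}\label{product}
X=P_{N_1-1}\bx\cdots\bx P_{N_k-1},\qquad N_i\geq 3,
\end{equation}
and used them to show that PGST-equivalence classes can be arbitrarily large. With $p$ denoting an odd prime, as it will throughout, put
\begin{align*}
\cN_0&=\{p: p\equiv1\bmod 8\}\cup\{2p: p\equiv 1\bmod 4\},\\
\cN_4&=\{p: p\equiv5\bmod 8\}\cup\{2p: p\equiv 3\bmod 4\},\\
\cN_2&=\{p: p\equiv3\bmod 4\}.
\end{align*}
Their main result \cite[Theorem 1.1]{CS} says that, for $k\geq2$, all corners of $X$ are PGST-equivalent exactly when $\gcd(N_i,N_j)\leq2$ for $i\neq j$ and every $N_i$ is a power of $2$ or lies in $\cN_0$, or else $k=2$ and $\{N_1,N_2\}$ is $\{2^t,p\}$ or $\{2^t,2p\}$. Other conditions for pretty good state transfer in cartesian products are given in \cite{PB,PBc,CDMTW}.

The theorem of Chan and Sin does not describe the class of a corner when that class omits some corner, and it does not concern the other vertices. Our aim is to find the class of every vertex in every product \eqref{product}. The new difficulty lies in the coordinates where the two vertices agree. The results on single paths place no restriction on such a factor or on its vertex, yet the walk on it must return to its starting point just as the other factors complete their transfers.

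To state the result, fix a vertex $a=(a_1,\dots,a_k)$ of $X$. Write $[u,v]$ for the set of integers $\ell$ with $u\leq\ell\leq v$, and put
\[
N_i=2^{t_i}m_i\quad(m_i\text{ odd}),\qquad 2^{s_i}=\gcd(a_i,2^{t_i}).
\]
We call the coordinate $i$
\begin{itemize}
\item {\it dyadic} if $m_i=1$;
\item {\it of type $p$} if $m_i=p$ is a prime, $p\nmid a_i$ and $s_i\geq t_i-1$;
\item {\it rigid} otherwise.
\end{itemize}
For non-dyadic $i$, let $L_i=[s_i+1,t_i]$ if every prime factor of $m_i$ divides $a_i$, and let $L_i=[0,t_i]$ otherwise. Set
\begin{gather*}
D=\bigcup_{i\text{ dyadic}}[s_i+2,t_i],\qquad
Z=\{1\}\cup\bigcup_{i\text{ not dyadic}}L_i,\\
Z_p=\{t_i: i\text{ is of type }p,\ s_i=t_i-1\}\cup\bigcup_{i\text{ rigid},\ p\mid m_i}L_i.
\end{gather*}
Let $T_p$ be the largest $t_i$ among the coordinates of type $p$, with $T_p=0$ if there are none, and let $M_p$ be the set of coordinates of type $p$ with $t_i=T_p$. The prime $p$ is {\it active} if some coordinate has type $p$ or $0\in Z_p$.

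The coordinate $i$ is {\it central} if $2a_i=N_i$. For a set $I$ of non-central coordinates, let $a^I$ be the vertex obtained by {\it reflecting} the coordinates in $I$, that is, replacing $a_i$ by $N_i-a_i$ for $i\in I$. Let $I_p$ be the set of coordinates of type $p$ in $I$, and let $J=\{t_i: i\in I\text{ is dyadic}\}$. Define $Y_p\subseteq\{0,1,2,3\}$ to have just the members given by the following table, and put $R_p=\{(p-1)u\bmod 8: u\in Y_p\}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|l}
\text{case}&\text{member of }Y_p&\text{exactly when}\\ \hline
I_p=\emptyset&0&\text{always}\\
&2&Z_p\cap[0,T_p]=\emptyset\\ \hline
I_p\neq\emptyset,\ T_p\geq1&0&T_p\notin Z_p\\
&2&Z_p\cap[0,T_p-1]=\emptyset\\ \hline
I_p\neq\emptyset,\ T_p=0&1\text{ and }3&0\notin Z_p
\end{array}
\]

\begin{theorem}\label{main}
Let $a$ and $b$ be vertices of the product \eqref{product}. There is pretty good state transfer from $a$ to $b$ if and only if $b=a^I$ for a set $I$ of non-central coordinates with the following properties.
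\begin{enumerate}
\item $I$ contains no rigid coordinate, and for each odd prime $p$ the set $I_p$ is empty or equal to $M_p$.
\item For each dyadic $i$, the set $J\cap[s_i+2,t_i]$ is $\{t_i\}$ if $i\in I$ and is empty if $i\notin I$. Moreover, $\abs{J\cap[u+1,v]}$ is even whenever $u<v$ lie in $Z$ and $[u+1,v]\subseteq D$.
\item Some residue modulo $8$ belongs to $R_p$ for every active prime $p$.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{background} to \ref{pgst}. The case $k=1$ is van Bommel's theorem, and the theorem of Chan and Sin is the case in which $a$ is a corner and every $I$ satisfies the conditions.

Section~\ref{classes} gives some consequences. We describe the class of a corner in any path product. In particular, opposite corners are PGST-equivalent if and only if the distinct values among the $N_i$ have pairwise greatest common divisor at most $2$, and those that are not powers of $2$ all lie in the same one of $\cN_0$, $\cN_4$, $\cN_2$. We also classify the vertices that are equivalent to all $2^k$ of their reflections. Away from the corners the congruences may disappear: in $P_{2p_1-1}\bx\cdots\bx P_{2p_k-1}$ the class of $(2,\dots,2)$ has size $2^k$ for {\it any} distinct odd primes $p_1,\dots,p_k$. Finally we determine, for every $d$, the least order of a path product with a class of size $2^d$. For classes of sizes $8$, $16$ and $32$ the orders are $42$, $420$ and $5460$, against $432$, $10800$ and $432000$ for the smallest examples in \cite[Theorem 1.1]{CS}.

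In Section~\ref{cycles} we allow cycles as factors. In Section~\ref{laplacian} we classify Laplacian pretty good state transfer in all products of paths and cycles, and find that there the classes have at most two vertices.

\section{Notation and background results}\label{background}

By a {\it character} we mean a group homomorphism $\chi\colon\R\to\R/\Z$, not necessarily continuous. As $\R/\Z$ is divisible, every homomorphism from a subgroup of $\R$ to $\R/\Z$ extends to a character.

Let $\theta_1,\dots,\theta_d$ be real. Kronecker's theorem \cite{LZ} states that the closure of $\{(\tau\theta_1,\dots,\tau\theta_d):\tau\in\R\}$ in $(\R/\Z)^d$ consists of the points $(z_1,\dots,z_d)$ such that $\sum n_jz_j=0$ for all integers $n_j$ with $\sum n_j\theta_j=0$. These are exactly the points $(\chi(\theta_1),\dots,\chi(\theta_d))$ with $\chi$ a character. The next lemma is the usual criterion of \cite[Theorem 2]{BCGS}, in a form suited to products.

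\begin{lemma}\label{kronecker}
There is pretty good state transfer from $a$ to $b$ in $X_1\bx\cdots\bx X_k$ if and only if there are a character $\chi$ and $c_1,\dots,c_k\in\R/\Z$ such that
\[
Ee_{b_i}=\exp\big(2\pi\ii(c_i-\chi(\theta))\big)Ee_{a_i}
\]
for each $i$ and each eigenvalue $\theta$ of $X_i$, where $E$ is the projector onto the $\theta$-eigenspace. The same holds with Laplacian matrices in place of adjacency matrices.
\end{lemma}
\begin{proof}
The transition matrix of the product is the tensor product of those of the factors. By Kronecker's theorem, the closure of $\{U(\tau)\}$ is the compact set of matrices $U_1^\chi\otimes\cdots\otimes U_k^\chi$, where $U_i^\chi$ acts as $\exp(-2\pi\ii\chi(\theta))$ on the $\theta$-eigenspace of $X_i$. So there is pretty good state transfer if and only if, for some $\chi$, the $(b_i,a_i)$-entry of every $U_i^\chi$ has modulus $1$. These matrices are unitary, so this means that $U_i^\chi e_{a_i}=\exp(-2\pi\ii c_i)e_{b_i}$ for some $c_i$. Now project onto the eigenspaces.
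\end{proof}

Let $\mu_n$ be the group of $n$-th roots of unity and $\mu_p^*=\mu_p\setminus\{1\}$. To a character $\chi$ we attach the function
\[
f(\zeta)=\chi(\zeta+\zeta^{-1})
\]
on roots of unity. It satisfies
\begin{equation}\label{relations}
f(-\zeta)=-f(\zeta),\qquad f(\pm\ii)=0,\qquad \sum_{\om\in\mu_m}f(\zeta\om)=0\quad(m>1).
\end{equation}
Put $\delta(1)=0$ and $\delta(-1)=1/2$ in $\R/\Z$. Given a set $I$ of coordinates, put $\eps_i=1$ for $i\in I$ and $\eps_i=0$ otherwise.

\begin{lemma}\label{criterion}
Let $\Omega_i=\{\zeta\in\mu_{2N_i}:\zeta^{2a_i}\neq1\}$. There is pretty good state transfer from $a$ to $b$ in \eqref{product} if and only if $b=a^I$ for a set $I$ of non-central coordinates, and there are a character $\chi$ and constants $c_i$ such that, for every $i$,
\begin{equation}\label{star}
f(\zeta)=c_i+\eps_i\,\delta(\zeta^{N_i})\qquad\text{for all }\zeta\in\Omega_i.
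\end{equation}
\end{lemma}
\begin{proof}
The eigenvalues of $P_{N-1}$ are simple. They are the numbers $\zeta+\zeta^{-1}$ for $\zeta\in\mu_{2N}\setminus\{\pm1\}$, with eigenvectors given by $v_j=\zeta^j-\zeta^{-j}$. We have $v_j\neq0$ exactly when $\zeta^{2j}\neq1$, and $v_{N-j}=-\zeta^Nv_j$. For $\zeta=\exp(\pi\ii/N)$, the equality $\abs{v_j}=\abs{v_{j'}}$ forces $j'\in\{j,N-j\}$. The result follows from Lemma~\ref{kronecker}, after adding $1/2$ to $c_i$ for $i\in I$.
\end{proof}

Call $I$ {\it admissible} if $a$ and $a^I$ are PGST-equivalent. Since characters can be added, the admissible sets form a group under symmetric difference. In particular the size of each class is a power of $2$.

We need two standard facts on cyclotomic fields. Let $\musf$ be the group of roots of unity of squarefree order.

\begin{lemma}\label{cyclotomic}
\begin{enumerate}
\item[(a)] Roots of unity in distinct cosets of $\musf$ are linearly independent over $\Q(\musf)$.
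\item[(b)] Let $F=\Q(\mu_{2^j})$. If $r$ and $r'$ are coprime odd integers, then $F(\mu_r)\cap F(\mu_{r'})=F$. Also, $\mu_p^*$ is a basis of $F(\mu_p)$ over $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $r$ is the product of the primes dividing $n$, then $\Q(\mu_n)$ has degree $\phi(n)/\phi(r)=n/r$ over $\Q(\mu_r)$. Coset representatives for $\mu_n/\mu_r$ span this extension, so they form a basis. Any linear relation in (a) lies in such an extension, and (a) follows. Part (b) follows from $[\Q(\mu_n):\Q]=\phi(n)$, the multiplicativity of $\phi$, and $\sum_{\om\in\mu_p^*}\om=-1$.
\end{proof}

Let $W_0=\{\pm1\}$ and, for $\ell\geq1$, let $W_\ell$ be the set of primitive $2^{\ell+1}$-th roots of unity. Put
\[
W_{p,0}=\mu_p^*,\qquad W_{p,\ell}=W_\ell\,\mu_p^*\quad(\ell\geq1).
\]

\begin{lemma}\label{constant}
If $f$ has constant value $x$ on $W_\ell$, then $2x=0$. Suppose that $f$ has constant value $y$ on $W_{p,\ell}$. If $\ell=0$, then $\frac{p-1}2y=-\chi(1)$. If $\ell\geq1$, then $2y=0$ and $f$ vanishes on $W_\ell$.
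\end{lemma}
\begin{proof}
The sets $W_\ell$, and the sets $W_{p,\ell}$ with $\ell\geq1$, are closed under negation, which gives $2x=0$ and $2y=0$. For $\ell\geq1$ and $\xi\in W_\ell$ we then have $f(\xi)=-(p-1)y=0$ by \eqref{relations}. For $\ell=0$, apply $\chi$ to $\sum_{u=1}^{(p-1)/2}(\om^u+\om^{-u})=-1$, where $\om\in\mu_p^*$.
\end{proof}

\section{Conditions imposed by a single factor}\label{single}

In this section we analyse \eqref{star} for one coordinate, and omit the index $i$. Thus $N=2^tm$, $0<a<N$, and $\eps=0$ if the coordinate is central. Each element of $\mu_{2N}$ is uniquely a product $\xi\om$, with $\xi\in W_\ell$ for some $\ell\in[0,t]$ and $\om\in\mu_m$, and
\begin{equation}\label{support}
\xi\om\in\Omega\quad\text{if and only if}\quad \ell>s\ \text{ or }\ \om^a\neq1.
\end{equation}
If $t\geq1$, then $(\xi\om)^N=-1$ exactly when $\ell=t$. If $t=0$, then $(\xi\om)^N=\xi$.

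\subsection{Dyadic coordinates}

\begin{lemma}\label{dyadic}
For a dyadic coordinate, \eqref{star} holds for some $c$ if and only if $f$ has a constant value $x_\ell$ on $W_\ell$ for each $\ell\in[s+1,t]$, and for all $\ell\in[s+2,t]$,
\begin{equation}\label{xeq}
x_\ell-x_{\ell-1}=\begin{cases}\eps/2&\text{if }\ell=t,\\0&\text{if }\ell<t.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Here $s<t$ and $\Omega=W_{s+1}\cup\dots\cup W_t$. Condition \eqref{star} asks that $f$ be $c+\eps/2$ on $W_t$ and $c$ on the other sets.
\end{proof}

Note that a dyadic coordinate is non-central exactly when $s+2\leq t$.

\subsection{Coordinates of type $p$}

\begin{lemma}\label{typep}
For a coordinate of type $p$, \eqref{star} holds for some $c$ if and only if $f$ has a constant value $y_{p,\ell}$ on $W_{p,\ell}$ for each $\ell\in[0,t]$, these values satisfy
\begin{equation}\label{yeq}
\begin{cases}
2y_{p,0}=\eps/2&\text{if }t=0,\\
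2y_{p,0}=0\ \text{ and }\ y_{p,0}=\dots=y_{p,t-1}=y_{p,t}+\eps/2&\text{if }t\geq1,
\end{cases}
\end{equation}
and, in case $s=t-1$, also $y_{p,t}=0$.
\end{lemma}
\begin{proof}
If $t=0$, then \eqref{star} asks that $f$ be $c$ on $\mu_p^*$ and $c+\eps/2$ on $-\mu_p^*$. As $f(-\zeta)=-f(\zeta)$, this is the stated condition.

Let $t\geq1$. If $s=t$, then $\Omega$ is the union of $-W_{p,0}$ and $W_{p,0},\dots,W_{p,t}$, and \eqref{star} is again a restatement of \eqref{yeq}. If $s=t-1$, then $\Omega$ contains $W_t$ as well, and there $f$ must equal $y_{p,t}$. By Lemma~\ref{constant}, this says that $y_{p,t}=0$.
\end{proof}

\subsection{Rigid coordinates}
The assertion $\eps=0$ in the next lemma is the necessity part of van Bommel's theorem. Like the arguments of \cite{GKSS,vB}, the proof uses vanishing sums with an odd number of terms.

\begin{lemma}\label{rigid}
If \eqref{star} holds for a rigid coordinate, then $\eps=0$ and $f$ vanishes on $W_\ell\,\mu_m$ for every $\ell\in L$.
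\end{lemma}
\begin{proof}
Since $\Omega=-\Omega$, we have $2f(\zeta)=f(\zeta)-f(-\zeta)\in\{0,1/2\}$ for $\zeta\in\Omega$. So $4f=0$ on $\Omega$. Suppose that $\Omega$ contains a coset of $\mu_p$, where $p\mid m$. Then $\zeta^N$, and hence $f$, is constant on this coset. By \eqref{relations} the value of $f$ is killed by $p$ as well as by $4$, so it is zero. We claim that such a coset exists and that, unless the coordinate is central, both signs of $\zeta^N$ occur on such cosets. It will follow that $c=0$ and $\eps=0$.

Suppose first that $m$ is composite and $m\nmid a$. Let $h=\gcd(a,m)$, and choose a prime $p\mid m$ which divides $h$ if $h>1$. Then $\mu_h\mu_p\neq\mu_m$, so some coset $\om\mu_p\subseteq\mu_m$ misses $\mu_h$. By \eqref{support}, $\xi\om\mu_p\subseteq\Omega$ for all $\xi\in\mu_{2^{t+1}}$, and both signs occur.

Otherwise, rigidity implies that $m\mid a$ or $s\leq t-2$. As $a<N$, we have $s<t$ in either case. For any prime $p\mid m$ and any $\xi\in W_\ell$ with $s<\ell\leq t$, the coset $\xi\mu_p$ lies in $\Omega$. If $s\leq t-2$, then $\ell=t-1$ and $\ell=t$ give both signs. If $s=t-1$, then $m\mid a$, so $a=N/2$ is central. This proves the claim.

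Thus $f=0$ on $\Omega$, which contains $W_\ell\,\mu_m$ for $\ell\in[s+1,t]$. Finally, suppose that some prime $q\mid m$ does not divide $a$. If $\zeta\in\mu_{2N}\setminus\Omega$, then $\zeta\mu_q^*\subseteq\Omega$, so $f(\zeta)=0$ by \eqref{relations}. Hence $f$ vanishes on all of $\mu_{2N}$.
\end{proof}

\section{Pretty good state transfer between arbitrary vertices}\label{pgst}

\subsection{Construction of characters}
We now show that the values $x_\ell$ and $y_{p,\ell}$ are subject to no relations besides $x_1=0$ and those of Lemma~\ref{constant}. As in \cite{CS}, different primes are separated by intersecting cyclotomic fields.

\begin{lemma}\label{extension}
For each $\ell\geq0$ let $\Pi_\ell$ be a finite set of odd primes. Let $\kappa$, $x_\ell$ $(\ell\geq1)$ and $y_{p,\ell}$ $(\ell\geq0,\ p\in\Pi_\ell)$ be elements of $\R/\Z$ such that
\begin{enumerate}
\item[(a)] $\frac{p-1}2y_{p,0}=-\kappa$ for all $p\in\Pi_0$;
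\item[(b)] for $\ell\geq1$ we have $2x_\ell=0$ and $2y_{p,\ell}=0$, and $x_\ell=0$ if $\ell=1$ or $\Pi_\ell\neq\emptyset$.
\end{enumerate}
Let $r_\ell$ be the product of the primes $p\in\Pi_\ell$ with $y_{p,\ell}=0$. Then there is a character $\chi$ with $\chi(1)=\kappa$ such that
\begin{enumerate}
\item[(i)] $f=x_\ell$ on $W_\ell$ for $\ell\geq1$, and $f=y_{p,\ell}$ on $W_{p,\ell}$ for $\ell\geq0$ and $p\in\Pi_\ell$;
\item[(ii)] $f=0$ on $W_\ell\,\mu_{r_\ell}$ whenever $r_\ell>1$;
\item[(iii)] $f(\zeta)=0$ whenever the order of $\zeta$ is divisible by the square of an odd prime.
\end{enumerate}
\end{lemma}
\begin{proof}
For a set $S$ of roots of unity, let $G(S)$ be the additive group generated by the numbers $\zeta+\zeta^{-1}$, $\zeta\in S$. Let $S'$ be the set of roots of unity in (iii). The sets $S'$ and $W_\ell\,\musf$ $(\ell\geq0)$ are disjoint, closed under inversion, and unions of cosets of $\musf$. By Lemma~\ref{cyclotomic}(a), the sum of their $\Q$-spans $V'$ and $V_\ell$ is direct. So we may put $\chi=0$ on $G(S')$, define $\chi$ on a subgroup of each $V_\ell\cap\R$ separately, and then extend it to $\R$.

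Fix $\ell$ and let $F=\Q(W_\ell)$. Let $p_1,\dots,p_h$ be the primes in $\Pi_\ell$ that do not divide $r_\ell$, and put $G_j=G(W_\ell\,\mu_{p_j})$ for $1\leq j\leq h$. Below we choose a further group $G_0\subseteq F(\mu_{r_\ell})$. By Lemma~\ref{cyclotomic}(b),
\begin{equation}\label{glue}
\text{if $z_j\in G_j$ and $z_0+\dots+z_h=0$, then every $z_j$ lies in $F$.}
\end{equation}

{\it Case 1: $\ell=0$.} Let $G_0=\Z+G(\mu_{r_0})$. If $r_0=1$, then $G_0=\Z$ and we set $\chi_0(1)=\kappa$. If $r_0>1$, then $\kappa=0$ by (a), and we set $\chi_0=0$ on $G_0$. For $p=p_j$ and $\om\in\mu_p^*$, the numbers $\om^u+\om^{-u}$ with $1\leq u\leq(p-1)/2$ form a $\Z$-basis of $G_j$, and their sum is $-1$. Let $\chi_j$ send each of them to $y_{p,0}$. Then $\chi_j(1)=\kappa$ by (a). In a relation as in \eqref{glue}, each $z_j$ is a rational algebraic integer, so $\sum\chi_j(z_j)=(\sum z_j)\kappa=0$. Hence the $\chi_j$ have a common extension to $G_0+\dots+G_h$.

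{\it Case 2: $\ell\geq1$ and $\Pi_\ell=\emptyset$.} For $\ell=1$ there is nothing to do. For $\ell\geq2$, the set $W_\ell$ splits into quadruples $\{\pm\xi,\pm\xi^{-1}\}$. Choose one $\xi$ from each. The numbers $\xi+\xi^{-1}$ are linearly independent by Lemma~\ref{cyclotomic}(a), and we send each to $x_\ell=-x_\ell$.

{\it Case 3: $\ell\geq1$ and $\Pi_\ell\neq\emptyset$.} Let $G_0=G(W_\ell\,\mu_{r_\ell})$ and $\chi_0=0$; this agrees with $x_\ell=0$. Now let $p=p_j$, so that $y_{p,\ell}=1/2$. Let $B$ contain one element from each pair $\{\pm\xi\}$ in $W_\ell$. By Lemma~\ref{cyclotomic}, the sets $B$ and $B\mu_p^*$ are each linearly independent over $\Q$. Choose one $\zeta$ from each quadruple $\{\pm\zeta,\pm\zeta^{-1}\}$ in $W_{p,\ell}$. When expanded in $B\mu_p^*$, the numbers $\zeta+\zeta^{-1}$ have disjoint supports of size two, with coefficients $\pm1$. They generate $G_j$ because $\xi=-\sum_{\om\in\mu_p^*}\xi\om$, so they form a $\Z$-basis of it. Let $\chi_j$ send each of them to $1/2$.

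We claim that $\chi_j$ vanishes on $G_j\cap F$. Let
\[
z=\sum_\zeta n_\zeta(\zeta+\zeta^{-1})=\sum_{\xi\in B}\sum_{\om\in\mu_p^*}d_{\xi,\om}\,\xi\om
\]
lie in $F$. Comparing with $z=-\sum_{\om\in\mu_p^*}z\om$ gives $\sum_\xi d_{\xi,\om}\xi=-z$ for every $\om$. So $d_{\xi,\om}=d_\xi$ does not depend on $\om$, and
\[
2\sum_\zeta\abs{n_\zeta}=\sum_{\xi,\om}\abs{d_{\xi,\om}}=(p-1)\sum_{\xi\in B}\abs{d_\xi}.
\]
The number $\sum d_\xi\xi=-z$ is real. If $\ell=1$, this forces the only coefficient $d_\xi$ to be zero. If $\ell\geq2$, complex conjugation permutes the pairs $\{\pm\xi\}$ without fixed points, so the $\abs{d_\xi}$ are equal in pairs. In both cases $\sum\abs{d_\xi}$ is even. Therefore $\sum n_\zeta$ is even and $\chi_j(z)=0$. By \eqref{glue}, the $\chi_j$ again have a common extension.

Properties (i) to (iii) hold by construction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}
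By Lemma~\ref{criterion} we may assume that $b=a^I$. Let $\Pi_\ell$ be the set of primes dividing $m_i$ for some non-dyadic $i$ with $\ell\in L_i$. Thus $p\in\Pi_\ell$ if and only if either $\ell\in Z_p$, or some coordinate has type $p$ and $\ell\leq T_p$. In particular $\Pi_0$ is the set of active primes. Also $Z=\{1\}\cup\{\ell:\Pi_\ell\neq\emptyset\}$.

We first show that $I$ is admissible if and only if the following system has a solution in $\R/\Z$. The unknowns are $\kappa$, $x_\ell$ $(\ell\geq1)$ and $y_{p,\ell}$ $(p\in\Pi_\ell)$.
\begin{enumerate}
\item[(A)] $2x_\ell=0$ for all $\ell\geq1$, $x_\ell=0$ for $\ell\in Z\setminus\{0\}$, and \eqref{xeq} holds for each dyadic coordinate.
\item[(B$_p$)] $y_{p,\ell}=0$ for $\ell\in Z_p$, and \eqref{yeq} holds for each coordinate of type $p$.
\item[(C)] $\frac{p-1}2y_{p,0}=-\kappa$ for each active $p$.
\end{enumerate}

Suppose that $\chi$ satisfies \eqref{star} for all $i$. By Lemmas~\ref{typep} and \ref{rigid}, $f$ has a constant value $y_{p,\ell}$ on $W_{p,\ell}$ whenever $p\in\Pi_\ell$, and these values satisfy (B$_p$). By Lemma~\ref{constant} and \eqref{relations}, (C) holds with $\kappa=\chi(1)$, and $f$ vanishes on $W_\ell$ for $\ell\in Z\setminus\{0\}$. Let $x_\ell$ be the value of $f$ on $W_\ell$ if $f$ is constant there, and $0$ otherwise. Then (A) holds by Lemmas~\ref{constant} and \ref{dyadic}.

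Conversely, a solution satisfies the hypotheses of Lemma~\ref{extension}. Let $\chi$ be the resulting character. By (i) and Lemmas~\ref{dyadic} and \ref{typep}, it satisfies \eqref{star} for every coordinate that is not rigid. Let $i$ be rigid, and let $\xi\om\in\Omega_i$ with $\xi\in W_\ell$ and $\om\in\mu_{m_i}$. If the order of $\om$ is not squarefree, then $f(\xi\om)=0$ by (iii). Suppose it is squarefree. Then $\ell\in L_i$, for if every prime factor of $m_i$ divides $a_i$, then $\om^{a_i}=1$ and \eqref{support} gives $\ell>s_i$. So $\ell\in Z_p$ for every prime $p\mid m_i$, all these primes divide $r_\ell$, and $f(\xi\om)=0$ by (ii). Thus $f=0$ on $\Omega_i$, which is \eqref{star} provided $i\notin I$. As admissible sets contain no rigid coordinate by Lemma~\ref{rigid}, the equivalence is to be read, and is now proved, for sets $I$ with no rigid coordinate. We assume this of $I$ from here on, and solve the system.

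The equations (A) share no unknowns with the others. Equations \eqref{xeq} prescribe the differences $x_\ell-x_{\ell-1}$ for $\ell\in D$, and some coordinate prescribes the value $1/2$ exactly when $\ell\in J$. So the prescriptions agree if and only if the first half of (2) holds. In that case, for $u<v$, they determine $x_v-x_u$ exactly when $[u+1,v]\subseteq D$, and its value is then $\frac12\abs{J\cap[u+1,v]}$. They are therefore compatible with the zeros prescribed on $Z$ if and only if the second half of (2) holds.

Next consider (B$_p$). Suppose that it has a solution and that $i\in I_p$. Then either $t_i\geq1$ and $y_{p,t_i}\neq y_{p,t_i-1}$, or $t_i=0$ and $2y_{p,0}\neq0$. In both cases, if $j$ has type $p$ and $t_j\geq t_i$, the equations \eqref{yeq} for $j$ force $t_j=t_i$ and $j\in I$. Hence $I_p=M_p$, and (1) is necessary.

Assume (1). If no coordinate has type $p$, then (B$_p$) has only the zero solution, and $Y_p=\{0\}$ if $p$ is active. Otherwise, writing $T=T_p$, the equations \eqref{yeq} reduce to
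\[
\begin{cases}
2y_{p,0}=0,\quad y_{p,0}=\dots=y_{p,T}&\text{if }I_p=\emptyset,\\
2y_{p,0}=0,\quad y_{p,0}=\dots=y_{p,T-1}=y_{p,T}+1/2&\text{if }I_p\neq\emptyset,\ T\geq1,\\
2y_{p,0}=1/2&\text{if }I_p\neq\emptyset,\ T=0.
\end{cases}
\]
Comparing with the zeros prescribed on $Z_p$, we find that the values of $y_{p,0}$ in the solutions of (B$_p$) are exactly the $u/4$ with $u\in Y_p$. For such a value, $\frac{p-1}2y_{p,0}=(p-1)u/8$. So the systems (B$_p$) have solutions satisfying (C) for some $\kappa$ if and only if (3) holds.
\qed

\section{Large classes in path products}\label{classes}

\subsection{The class of a corner}
For a value $N$ occurring among $N_1,\dots,N_k$, let $B(N)=\{i:N_i=N\}$. Call $N$ {\it dominant} if either $N$ is a power of $2$ and no $N_j$ is a proper multiple of $N$, or $N\in\{p,2p\}$ and every $N_j$ divisible by $p$ divides $N$. We define {\it blocks} of two kinds.
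\begin{itemize}
\item If $N$ is dominant, and is a power of $2$ or lies in $\cN_0$, then $B(N)$ is a block.
\item If every odd prime dividing $N_1\cdots N_k$ divides a dominant value in $\cN_4\cup\cN_2$, there is one more block. It is the union of the $B(N)$ over the dominant $N\in\cN_4$ if there are any, and over the dominant $N\in\cN_2$ otherwise.
\end{itemize}

\begin{corollary}\label{corners}
The PGST-equivalence class of a corner $a$ consists of the corners $a^I$ such that $I$ is a union of blocks.
\end{corollary}
\begin{proof}
At a corner we have $s_i=0$ and $L_i=[0,t_i]$. The coordinate $i$ has type $p$ if and only if $N_i\in\{p,2p\}$, and every odd prime dividing $N_1\cdots N_k$ is active.

Suppose that $I$ contains a dyadic coordinate, and let $2^T$ be the largest power of $2$ among the $N_i$. The first half of condition (2) says that the dyadic coordinates in $I$ are those of $B(2^T)$. As $D=[2,T]$ and $1\in Z$, the second half then says that $T\notin Z$, that is, that $2^T$ is dominant.

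If $p$ divides $N_i$ for a rigid $i$, then $0$ and $T_p$ lie in $Z_p$. So $R_p=\{0\}$ if $I_p=\emptyset$, and $R_p=\emptyset$ otherwise. Any other active prime $p$ divides a unique dominant value $N$. Then $M_p=B(N)$, and $R_p$ is as follows.
\[
\begin{array}{l|ccc}
&N\in\cN_0&N\in\cN_4&N\in\cN_2\\ \hline
I_p=\emptyset&\{0\}&\{0\}&\{0,4\}\\
I_p=M_p&\{0\}&\{4\}&\{2,6\}
\end{array}
\]
So $0$ is a common residue exactly when the non-dyadic part of $I$ is a union of blocks of the first kind. The residue $4$ is common exactly when every active prime divides a dominant value in $\cN_4\cup\cN_2$, and just those in $\cN_4$ are reflected. The residues $2$ and $6$ are common exactly when every active prime is a dominant value in $\cN_2$, and all of them are reflected. Apart from the empty set, these last two possibilities give precisely the block of the second kind.
\end{proof}

Requiring every singleton to be a block recovers the theorem of Chan and Sin. Requiring the blocks to cover $\{1,\dots,k\}$ gives the description of transfer between opposite corners stated in the introduction.

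\begin{example}
In $P_4\bx P_5$ and in $P_2\bx P_6$, the class of a corner consists of that corner and the opposite one. In $P_5\bx P_2$ the class of $(1,1)$ is $\{(1,1),(5,1)\}$, although $\gcd(N_1,N_2)=3$. The obstruction in \cite[Lemma 3.10]{CS} is proved for a coordinate with $N_i/\gcd(N_1,N_2)$ odd, which is all that is needed there. This example shows that it can fail for the other coordinate.
\end{example}

\subsection{Vertices equivalent to all their reflections}
Call a coordinate $i$ of type $p$ {\it free} if $s_i=t_i\geq1$ or $N_i/2^{s_i}\in\cN_0$.

\begin{corollary}\label{full}
The class of a vertex $a$ of \eqref{product} has size $2^k$ if and only if the following hold.
\begin{enumerate}
\item[(a)] No coordinate is central or rigid, and for each $p$ at most one coordinate has type $p$.
\item[(b)] The intervals $[s_i+2,t_i]$ of the dyadic coordinates are pairwise disjoint, and $t_i>t_j$ whenever $i$ is dyadic and $j$ is not.
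\item[(c)] There is at most one non-dyadic coordinate; or all non-dyadic coordinates are free; or one of them has $N_i/2^{s_i}\in\cN_4$ and all the others have $s_j=t_j\geq1$ and $m_j\equiv3\pmod4$.
\end{enumerate}
\end{corollary}
\begin{proof}
The class has size $2^k$ if and only if no coordinate is central and every singleton is admissible. Given the first requirement, condition (1) of Theorem~\ref{main} holds for all singletons if and only if (a) holds. Assume (a), so that $L_j=[0,t_j]$ for non-dyadic $j$.

Let $I=\{i\}$ with $i$ dyadic. Condition (3) holds with residue $0$. Condition (2) says that $t_i$ lies in the interval of no other dyadic coordinate and that $t_i\notin Z$. Taken over all dyadic $i$, this is (b).

Now let $i$ have type $p$. If $i\notin I$, then $R_p=\{0,4\}$ when $s_i=t_i$ and $p\equiv3\pmod4$, and $R_p=\{0\}$ otherwise. If $i\in I$ and $i$ is free, then $0\in R_p$. If $i\in I$ and $i$ is not free, then $R_p$ is $\{4\}$ or $\{2,6\}$ according as $N_i/2^{s_i}$ lies in $\cN_4$ or $\cN_2$. So $\{i\}$ is admissible if $i$ is free or is the only non-dyadic coordinate. In the remaining case it is admissible exactly when $N_i/2^{s_i}\in\cN_4$ and every other non-dyadic $j$ has $s_j=t_j$ and $m_j\equiv3\pmod4$. Such a $j$ has $N_j/2^{s_j}\in\cN_2$, so $\{j\}$ is admissible exactly when $j$ is free, that is, when $t_j\geq1$. This gives (c).
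\end{proof}

The conditions of Chan and Sin can be checked on two factors at a time. For general vertices no bounded number of factors suffices.

\begin{example}
Let $h\geq3$, and take
\[
X=P_3\bx P_7\bx\cdots\bx P_{2^h-1}\bx P_{3\cdot2^h-1},\qquad a=(1,2,\dots,2^{h-2},3\cdot2^{h-1}).
\]
The last coordinate is rigid, $D=[2,h]$, $Z=\{1,h\}$, and no prime is active. So the admissible sets are the subsets of even size of the first $h-1$ coordinates. If any one factor is deleted, then every set of the remaining dyadic coordinates becomes admissible.
\end{example}

\subsection{The smallest products with a class of given size}
Let $S=\{2^t-1:t\geq2\}$, and put
\begin{align*}
S_0&=S\cup\{p-1:p\equiv1\bmod8\}\cup\{2p-1:p\not\equiv1\bmod8\},\\
S_4&=S\cup\{4\}\cup\{2p-1:p\equiv3\bmod4\},\\
S_2&=S\cup\{2\}.
\end{align*}
Let $\pi_j(d)$ be the product of the $d$ smallest members of $S_j$.

\begin{corollary}\label{smallest}
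For $d\geq1$, the least number of vertices in a cartesian product of paths with a PGST-equivalence class of size at least $2^d$ is $\min\{\pi_0(d),\pi_4(d),\pi_2(d)\}$.
\end{corollary}
\begin{proof}
Take $d$ distinct members $n$ of one $S_j$, and form the product of the paths $P_n$. In $P_n$ choose the vertex $(n+1)/4$ if $n\in S$, the vertex $1$ if $n$ is even, and the vertex $2$ otherwise. The resulting vertex has a class of size $2^d$ by Corollary~\ref{full}.

Conversely, suppose that $a$ has at least $2^d$ admissible sets. Say that $I$ {\it uses} the exponent $t$ if $t\in J$, and the prime $p$ if $I_p\neq\emptyset$. By Theorem~\ref{main}, an admissible set is determined by the exponents and primes that it uses. List those that are used by some admissible set. To a listed exponent $t$ there corresponds a factor with $2^t-1\in S$ vertices. To a listed prime $p$ there corresponds a factor indexed by $M_p$, with $p-1$ vertices if $T_p=0$ and at least $2p-1$ otherwise. These factors are all different. If several primes are always used together, we may keep just one of them, and the list will still have at least $d$ entries.

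Suppose that a listed prime has $T_p=0$ and $p\equiv3\pmod4$. For a set using it, the common residue in (3) is $2$ or $6$, so all active primes are of this same kind. For each of them $R_p$ is $\{2,6\}$ when it is used and lies in $\{0,4\}$ when it is not. Hence they are always used together. We keep one, whose factor has at least $2$ vertices, and obtain $\abs{V(X)}\geq\pi_2(d)$.

Suppose next that no listed prime is of that kind, but that one has $T_p=0$ and $p\equiv5\pmod8$. For a set using it, the common residue is $4$. So every active prime $q$ satisfies either $q\equiv3\pmod4$, or $T_q=0$ and $q\equiv5\pmod8$. Listed primes of the first kind have $T_q\geq1$. Those of the second kind are used exactly when the common residue is $4$, and we keep one of them, whose factor has at least $4$ vertices. Thus $\abs{V(X)}\geq\pi_4(d)$.

In the remaining case every listed prime with $T_p=0$ is $1$ modulo $8$, and $\abs{V(X)}\geq\pi_0(d)$.
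\end{proof}

\section{Products of paths and cycles}\label{cycles}

Pal and Bhattacharjya \cite{PBc} proved that the cycle $C_n$ has pretty good state transfer between distinct vertices exactly when $n$ is a power of $2$. We now allow cycles as cartesian factors.

Give $C_n$ the vertex set $\Z/n\Z$, and put $N=n/\gcd(n,2)=2^tm$. Its eigenvalues are $\zeta+\zeta^{-1}$ for $\zeta\in\mu_n$, and the corresponding eigenspace is spanned by $(\zeta^j)_j$ and $(\zeta^{-j})_j$. The projections of $e_a$ and $e_b$ onto it are non-zero. They are proportional if and only if $\zeta^{b-a}=\zeta^{a-b}$, and this number is then their ratio. By Lemma~\ref{kronecker}, a cycle coordinate must therefore stay fixed or, if $n$ is even, be replaced by its antipode $a+N$. We use the word {\it reflection} for the antipodal map, and regard the coordinates of odd cycles as central. Then Lemma~\ref{criterion} holds with $\Omega=\mu_n$ for a factor $C_n$.

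The next lemma will also be used in Section~\ref{laplacian}.

\begin{lemma}\label{large}
Let $N=2^tm\geq2$ with $m$ odd, and let $\mu_{2N}\setminus(-\mu_m)\subseteq\Omega\subseteq\mu_{2N}$. Let $\eps\in\{0,1\}$, with $\eps=0$ if $\zeta^N$ is constant on $\Omega$.
\begin{enumerate}
\item[(a)] If $m>1$ and \eqref{star} holds, then $\eps=0$ and $mf=0$ on $\mu_{2N}$.
\item[(b)] If $m=1$, then \eqref{star} holds for some $c$ if and only if $f$ has a constant value $x_\ell$ on $W_\ell$ for each $\ell\in[0,t]$, and $x_0=\dots=x_{t-1}=x_t+\eps/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Summing over $\mu_m\subseteq\Omega$ gives $mc=0$. Suppose that $\eps=1$. If $t\geq1$, summing over $\xi\mu_m$ with $\xi\in W_t$ gives $m(c+1/2)=0$. If $t=0$, then $-\om\in\Omega$ for some $\om\in\mu_m$, and so $-c=c+1/2$. Both equations contradict $mc=0$. Hence $\eps=0$, and $f$ takes only the values $\pm c$ on $\mu_{2N}$.

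(b) As $\ii\in\Omega$, condition \eqref{star} implies $2c=0$, and so $f(-1)=-f(1)=c$. Thus it holds on $\Omega$ if and only if it holds on $\mu_{2N}=W_0\cup\dots\cup W_t$.
\end{proof}

Multiplying $\chi$ and all the $c_i$ by an odd integer preserves \eqref{star}. So we may always assume that $f=0$ on $\mu_{2N}$ for every factor to which part (a) applies.

\begin{theorem}\label{withcycles}
Theorem~\ref{main} holds for all cartesian products of paths and cycles, with the following conventions.
\begin{enumerate}
\item[(a)] A factor $C_4$ is written as $P_2\bx P_2$.
\item[(b)] A cycle with $m_i>1$ is a rigid coordinate with $L_i=[0,t_i]$.
\item[(c)] A cycle with $m_i=1$ and $t_i\geq2$ is a dyadic coordinate with $s_i=0$. If there is such a factor, the residue in condition {\rm(3)} is required to be $0$ or $4$.
\end{enumerate}
\end{theorem}
\begin{proof}
We follow Section~\ref{proof}. For a cycle as in (b), the conclusion of Lemma~\ref{rigid} holds with $L_i=[0,t_i]$, by Lemma~\ref{large}(a) and the remark after it. Conversely, the character constructed in Section~\ref{proof} has $f=0$ on $\mu_{2N_i}$ by parts (ii) and (iii) of Lemma~\ref{extension}, so it satisfies \eqref{star} for this factor.

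For a cycle as in (c), Lemma~\ref{large}(b) shows that \eqref{star} is equivalent to the condition of Lemma~\ref{dyadic} with $s=0$, together with $f(1)=f(\ii)$. The latter adds the equation $2\kappa=0$ to the system. A common residue $r$ in (3) corresponds to $\kappa=-r/8$, so the new equation says that $r\in\{0,4\}$.
\end{proof}

\section{Laplacian pretty good state transfer}\label{laplacian}

We finally replace the adjacency matrix by the Laplacian. Banchi, Coutinho, Godsil and Severini \cite{BCGS} showed that the ends of $P_n$ are then PGST-equivalent exactly when $n$ is a power of $2$; see also \cite{vBt} for walks on a single path. Chan and Sin \cite[Section 6]{CS} showed that the corners of a product of two or more paths are never all equivalent. In fact no class has more than two vertices.

Let $X$ be a cartesian product of paths and cycles, each with at least two vertices. In this section put $N_i=n$ for a factor $P_n$, and $N_i=n/\gcd(n,2)$ for a factor $C_n$. Write $N_i=2^{t_i}m_i$ with $m_i$ odd, and let $T=\max_it_i$ and $M=\{i:t_i=T\}$. The reflection of $P_n$ is still $j\mapsto n+1-j$.

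\begin{theorem}\label{lap}
There is Laplacian pretty good state transfer between distinct vertices $a$ and $b$ of $X$ if and only if $N_i=2^T$ for all $i\in M$, $b=a^M$, and either $T\geq2$ or every factor is $P_2$ or $C_4$.
\end{theorem}
\begin{proof}
The Laplacian eigenvalues of $P_n$ are simple. They are $2-\zeta-\zeta^{-1}$ for $\zeta\in\mu_{2n}\setminus\{-1\}$, with eigenvectors given by $v_j=\zeta^j+\zeta^{1-j}$. We have $v_{n+1-j}=\zeta^nv_j$. For $\zeta=\exp(\pi\ii/n)$, the equality $\abs{v_j}=\abs{v_{j'}}$ forces $j'\in\{j,n+1-j\}$. Hence Lemma~\ref{criterion} holds with
\[
\Omega_i=\{\zeta\in\mu_{2n}:\zeta^{2a_i-1}\neq-1\}
\]
for a factor $P_n$, where a coordinate is central if it is fixed by the reflection. This set omits only elements of $-\mu_{m_i}$, and it contains both $1$ and $\exp(\pi\ii/n)$ unless $a_i$ is central. Cycles are regular, so for a factor $C_n$ we again have $\Omega_i=\mu_n$. Thus Lemma~\ref{large} applies to every factor.

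Suppose that $I\neq\emptyset$ is admissible. After multiplying $\chi$ by an odd integer, $f$ has a constant value $x_\ell$ on $W_\ell$ for each $\ell\in[0,T]$, and
\[
x_0=\dots=x_{t_j-1}=x_{t_j}+\eps_j/2\qquad\text{whenever }t_j\geq1.
\]
Moreover, if $m_j>1$, then $\eps_j=0$ and $x_0=0$. Let $i\in I$. Then $m_i=1$, $t_i\geq1$ and $x_{t_i}\neq x_{t_i-1}$. So every $j$ with $t_j\geq t_i$ has $t_j=t_i$ and $j\in I$. Hence $I=M$, and $N_i=2^T$ for $i\in M$. If $T=1$, then $x_0=x_1+1/2=1/2$. In that case every $m_j$ is $1$, so every $N_j$ is $2$.

Conversely, suppose that the conditions hold. If every $N_i$ is $2$, then any character with $\chi(1)=1/4$ satisfies \eqref{star} for $I=M$. If $T\geq2$, apply Lemma~\ref{extension}, taking $\Pi_\ell$ to be the set of odd primes dividing $N_1\cdots N_k$ for $\ell<T$ and to be empty for $\ell\geq T$. Take $x_T=1/2$, and let $\kappa$, the other $x_\ell$ and all $y_{p,\ell}$ be zero. Then $f=0$ on $\mu_{2N_i}$ for $i\notin M$, and $f(\zeta)=\delta(\zeta^{N_i})$ on $\mu_{2N_i}$ for $i\in M$. So $M$ is admissible.
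\end{proof}

\end{document}
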